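\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}^{\theta}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Gr}{Gr}

\title[Homological Stability via Parallel Handles]{Homological Stability for Subsurfaces with Tangential Structure via Parallel Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kastenholz showed that spaces of subsurfaces with tangential structure in a simply-connected manifold of dimension at least five satisfy homological stability once their connected components stabilize. We give a short proof of this theorem and of its quantitative forms. It is a single induction on the homological degree, and it uses neither $k$-triviality nor a classification of embedded surfaces.

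The proof also shows that stability holds precisely when the total space of the tangential structure is simply-connected, and that the stable range then has slope at least $2/5$. Framings of the normal bundle are an example.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of maps $X_0\to X_1\to\cdots$ is homologically stable if, in each degree, all but finitely many of them induce isomorphisms in homology. Harer \cite{Harer} proved that mapping class groups of oriented surfaces are stable with respect to the genus. Their classifying spaces are modelled by spaces of subsurfaces of $\mathbb{R}^\infty$, which suggests two generalizations. Randal-Williams \cite{RW16} equipped the surfaces with a tangential structure and showed that stability of $H_0$ implies stability in all degrees. Cantero and Randal-Williams \cite{CRW} replaced $\mathbb{R}^\infty$ by a simply-connected manifold of dimension at least five. Kastenholz \cite{K} combined the two, and the purpose of this paper is to give a short proof of his theorem.

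\medskip
\paragraph{\textbf{Subsurfaces with Tangential Structure:}}
Let $M$ be a manifold with boundary and $\theta\colon B\to\Gr_2(TM)$ a Hurewicz fibration over its Grassmannian of oriented $2$-planes. A \textbf{$\theta$-structure} on an oriented surface $W\subset M$ is a lift of $x\mapsto T_xW$ to $B$. A \textbf{boundary condition} $\delta$ prescribes $\partial W\subset\partial M$, together with the jet of $W$ and the $\theta$-structure along it. We write $\E_{g,b}(M;\delta)$ for the space of compact connected such surfaces of genus $g$ with $b$ boundary circles. It is topologized as a space of embeddings with $\theta$-structure modulo diffeomorphisms.

Let $\partial^0M\subset\partial M$ be a non-empty submanifold of codimension $0$. Let $P\subset\partial^0M\times[0,1]$ be a bordism with $\theta$-structure which continues $\delta$ and each of whose components meets the incoming end. Gluing on $P$ defines a \textbf{stabilization map} $-\cup P$ on $\E_{g,b}(M;\delta)$. We denote it by $\alpha_{g,b}$, $\beta_{g,b}$ or $\gamma_{g,b}$ if, apart from cylinders, $P$ consists of a pair of pants with two incoming circles, a pair of pants with one incoming circle, or a disk. We say that $\theta$ \textbf{satisfies homological stability} if all stabilization maps are isomorphisms on integral homology in a range of degrees tending to infinity with $g$.

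As in \cite{RW16}, we take $B$ to be path-connected. Gluing on disks cannot be stable otherwise, and pairs of pants can be treated one component of $B$ at a time.

\begin{theorem}\label{thm:main}
Let $M$ be simply-connected and of dimension at least $5$. The following are equivalent:
\begin{enumerate}[(a)]
\item All stabilization maps are surjective on $\pi_0$ once $g$ is large enough.
\item $B$ is simply-connected.
\item $\theta$ satisfies homological stability.
\end{enumerate}
\end{theorem}

The main theorem of \cite{K} is the implication from (a) to (c) under three further assumptions: the maps are bijective on $\pi_0$, the same holds in a collar of $\partial^0M$, and $\partial^0M$ is simply-connected. Two quantitative forms are given in \cite[\S7 and \S9.1]{K}, the first of them for all $k$-trivial structures. Our ranges are stated in Theorem~\ref{thm:precise}. They have slope $2/3$ or $2/5$, and Corollary~\ref{cor:compare} shows that they contain the ranges of both forms.

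\medskip
\paragraph{\textbf{The Proof and its Sources:}}
As in \cite{RW16,CRW,K}, we show that a relative homology group vanishes by finding a map to it which is both surjective and zero. The argument is shorter because every isotopy question is reduced to one about arcs, where the answer depends only on a homotopy class of paths.

For surjectivity we use the discrete complex of disordered arcs of Harr, Vistrup and Wahl \cite{HVW}, and we follow them in treating $\alpha$ and $\beta$ as one map. Its connectivity replaces that of the ordered arc complex quoted in \cite{K}. A computation with winding numbers, like those in \cite[\S2]{RW14}, then lets us prescribe the structure on an arc. Disks bounded by the arc are added afterwards, by Sard's theorem and an open cover. The idea of treating arcs and disks in separate steps comes from the second arXiv version of \cite{CRW}.

Since we may prescribe the structure, we only need to show that the map is zero for parallel copies of the stabilizing handle. This is a short chain-level argument, descended from the use of an auxiliary handle in \cite{RW16,CRW}. It replaces $k$-triviality and the four interlocking inductions of \cite{K}. We also do without a complex of arcs with disks, Haefliger's embedding theorem, and ambient cancellation of critical points. No stability theorem and no result of \cite{K} is used.

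\medskip
\paragraph{\textbf{Overview:}}
Sections~\ref{sec:spaces} and~\ref{sec:stab} contain the geometric preliminaries. Section~\ref{sec:res} proves surjectivity, Section~\ref{sec:par} proves that the same map is zero, and Section~\ref{sec:proof} carries out the induction. Section~\ref{sec:cap} treats the maps $\gamma_{g,b}$. Section~\ref{sec:which} completes the proof of Theorem~\ref{thm:main} and compares the ranges.

\section{Spaces of Subsurfaces and Classes of Arcs}\label{sec:spaces}

Throughout, $M$ has dimension $d\geq5$ and need not be compact. Surfaces and isotopies carry $\theta$-structures unless we call them underlying, and isotopies fix the boundary condition. Corners are rounded without comment. If $R\subset M$ is compact and of codimension $0$, then $M\sm R$ denotes the closure of its complement, with the restriction of $\theta$. Given a surface $U\subset R$, the surfaces $W$ with $W\cap R=U$ and $W\sm U$ connected form a space of subsurfaces of $M\sm R$.

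We use two standard facts freely, see \cite[\S2]{CRW}. Embeddings form a principal bundle over the space of subsurfaces \cite{BF}, and isotopies of compact submanifolds extend to ambient isotopies, also in families \cite{Cerf}. Since $\theta$ is a fibration, structures can be carried along any underlying isotopy, with prescribed values on a subsurface. So if we consider surfaces together with a parametrized system of strips or disks in them, the map which remembers only that system and its $\theta$-structure is a Serre fibration.

\subsection{Cutting the Ambient Manifold}

\begin{lemma}\label{lem:cut}
Let $T$ be the unit disk bundle in a tubular neighbourhood of a compact neat submanifold $L\subset M$. Let $U\subset T$ be empty, or a surface which is the disk bundle of a subbundle. Suppose that, within the tubular neighbourhood, $\delta$ is empty in the first case and is the boundary of the subbundle in the second. Then the inclusion of $\{W\mid W\cap T=U\}$ into $\{W\mid W\cap L=\emptyset\}$, respectively into $\{W\mid W\supset U\}$, is a weak equivalence.
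\end{lemma}

\begin{proof}
The members of a compact family in the larger space meet some thinner disk bundle only in $U$. Expand that bundle radially onto $T$. This deforms the family, within the larger space, into the smaller one. Members that start in the smaller space stay there.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $X$ be a subspace of $Y=\E_{g,b}(M;\delta)$. Let $D\times D^e\subset M$ be a tubular neighbourhood, disjoint from $\delta$, of a neat disk of codimension $e\geq3$. For a finite set $\sigma\subset\operatorname{int}D^e$ let $Y(\sigma)$ and $X(\sigma)$ consist of the surfaces which miss $D\times\sigma$. There is a spectral sequence
\[
E^1_{p,j}=\bigoplus_{|\sigma|=p+1}H_j(Y(\sigma),X(\sigma))\Longrightarrow H_{p+j}(Y,X),\qquad p\geq0.
\]
\end{lemma}

\begin{proof}
By Sard's theorem each surface misses $D\times\{v\}$ for almost every $v$. So the open sets $Y(\{v\})$ cover $Y$, and we take the Mayer--Vietoris spectral sequence of this cover.
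\end{proof}

\subsection{Arcs and Strips}

Let $V$ be the space of oriented $2$-planes in $TM$ together with a non-zero vector in the plane. Let $\hB\to V$ be the pullback of $\theta$. Up to homotopy, $\hB$ is a circle bundle over $B$.

\begin{remark}\label{rem:hered}
Removing from $M$ a compact neat submanifold of codimension at least $3$, or a tubular neighbourhood of one, does not change $\pi_0$ or $\pi_1$ of $M$, $B$ or $\hB$. Indeed, the inclusion of the complement is $2$-connected, and so are its pullbacks along fibrations.
\end{remark}

\begin{definition}
Fix distinct points $x_0,x_1\in\delta$, called \textbf{feet}. An \textbf{arc} in a surface is an embedded path from $x_0$ to $x_1$ which meets the boundary only there, in the collar direction. Its velocity and the $\theta$-structure define a path in $\hB$ whose endpoints depend only on $\delta$ and the feet. A homotopy class of paths in $\hB$ with these endpoints is called a \textbf{class}.

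A \textbf{strip} is an embedding $[0,1]\times[-1,1]\to M$ with $\theta$-structure which meets $\partial M$ only in its two ends, where it agrees with $\delta$ on prescribed small intervals around the feet. Its class is that of its core $[0,1]\times\{0\}$.
\end{definition}

The class of an arc does not change under isotopies of the arc or of the surface.

\begin{lemma}\label{lem:strips}
\begin{enumerate}[(i)]
\item An underlying oriented strip admits a $\theta$-structure of any class whose projection to $M$ is homotopic to its core.
\item Two strips with the same feet and the same class are isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre of $V\to M$ is equivalent to the Stiefel manifold $V_2(\mathbb{R}^d)$, which is $2$-connected. So two maps from an interval or a square to $V$ which agree on the boundary are homotopic relative to it whenever their projections to $M$ are.

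In (i), the image of the class in $V$ is therefore homotopic to the tangent path of the core. Lift the homotopy to $\hB$, and extend the resulting structure from the core and the ends over the strip.

In (ii), let $G$ be a homotopy between the two paths in $\hB$. By general position its projection to $M$ can be approximated by an isotopy of the cores. An underlying strip is determined up to isotopy by its core and a normal vector field. Since $S^{d-2}$ is simply-connected, the isotopy of cores extends to one between the underlying strips. Its tangent map $[0,1]^2\to V$ is homotopic to the image of $G$ relative to the boundary. Lift and extend as before.
\end{proof}

\begin{definition}
The \textbf{complexity} of a connected surface of genus $g$ at a pair of feet is $2g$ if they lie on the same boundary circle, and $2g+1$ otherwise. Several pairs of feet are \textbf{disordered} if their first members lie in an interval $\ell_0\subset\delta$, their second members lie in a disjoint interval $\ell_1$, and the boundary orientation puts the pairs in the same order along both.
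\end{definition}

\begin{remark}\label{rem:count}
A non-separating arc exists exactly when the complexity is positive. If we cut along such an arc at the first or last of several disordered pairs, then the other pairs remain disordered and their complexity drops by one. Indeed, if $\ell_0$ and $\ell_1$ lie on different circles, these merge and the genus is unchanged. If they lie on one circle, the genus drops by one and the circle splits. The feet of any other pair alternate with those of the arc, so they end up on different circles.
\end{remark}

\begin{lemma}\label{lem:wind}
Let $B$ be simply-connected, and let $S\subset M$ be a compact connected surface of complexity at least $3$ at feet $x_0,x_1\in\partial S$. Then every class is the class of a non-separating arc in $S$.
\end{lemma}

\begin{proof}
If the complexity is even, cut once as in Remark~\ref{rem:count}. We may thus assume that $S$ has positive genus and that the feet lie on different circles $C_0$ and $C_1$. All arcs are then non-separating.

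The group $\pi_1\hB$ is generated by the fibre of $\hB\to B$. A nowhere vanishing vector field on $S$ lifts the $\theta$-structure to a map $S\to\hB$. As $H_1(S)$ is free, we can rotate the field by a map $S\to S^1$ to make this lift trivial on $\pi_1$. The class of an arc is then a fixed class plus its winding number times the generator. So it suffices to realize all winding numbers.

Write $w$ for the winding number. If an arc or curve crosses a simple closed curve $y$ once, the two Dehn twists along $y$ change its winding number by $\pm w(y)$. Start with two curves which cross once, and twist them along each other. The Euclidean algorithm produces a non-separating curve $y$ with $w(y)=0$. Cut along $y$, and let $z$ bound a pair of pants together with $C_0$ and one copy of $y$. The Poincar\'e--Hopf theorem gives $w(z)=\pm w(C_0)\pm1$. The cut surface contains an arc from $x_0$ to $x_1$ which crosses $z$ once. Twisting it along $z$ and along a parallel copy of $C_0$ realizes every winding number.
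\end{proof}

\section{Stabilization Maps and Handles}\label{sec:stab}

\subsection{Boundary Bordisms}

We extend bordisms by a product over the rest of $\partial M$, and so work in $\partial M\times[0,1]$. The first part of the next lemma is a form of Hudson's theorem that concordance implies isotopy \cite{Hudson}.

\begin{lemma}\label{lem:morse}
\begin{enumerate}[(i)]
\item If $P$ consists of cylinders joining the two ends, then $-\cup P$ is a weak equivalence.
\item Any other stabilization map is homotopic to a composition of maps of type $\alpha$, $\beta$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the inclusion as $(e,t)\colon P\to\partial M\times[0,1]$. Choose $\varepsilon>0$ such that all critical points of $t$ lie in the interior of $P'=t^{-1}[\varepsilon,1-\varepsilon]$. Since $\dim\partial M\geq4$, a small isotopy makes $e|_{P'}$ an immersion whose only self-intersections are finitely many interior double points $e(y_i)=e(z_i)$. Label them so that $t(y_i)<t(z_i)$.

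Choose a Morse function $f$ on $P$ which equals $t$ outside $P'$ and maps the interior of $P'$ to $(\varepsilon,1-\varepsilon)$. We take it to have distinct critical values and no interior minima, and in case (i) no critical points. Every component of $P'$ meets $t^{-1}(\varepsilon)$. So we can precompose $f$ with a diffeomorphism which moves the $y_i$ and $z_i$ close to that level, and arrange that $f(y_i)<f(z_i)$. Then $(e,(1-u)t+uf)$ is an embedding for every $u\in[0,1]$. Thus $P$ is isotopic to a bordism with height function $f$, and cutting at regular levels proves (ii).

In case (i), $P$ is now the trace of an isotopy, so it is a product in suitable collar coordinates. Shrinking the collar shows that gluing is an equivalence on spaces of underlying surfaces. It is also an equivalence on the spaces of $\theta$-structures of each surface.
\end{proof}

A \textbf{half-ball} $R\subset M$ is an embedded half of $D^d$ which meets $\partial M$ in its flat face. The other face is its \textbf{inner face}. By the disk theorem, removing disjoint smaller half-balls attached to either face leaves a half-ball. A surface in $R$ is \textbf{trivial} if it is a union of disks, each meeting the flat face in one interval. If $\delta\cap R$ consists of intervals, then pushing it inwards yields a trivial surface. Adding a collar to $M$ and applying Lemma~\ref{lem:morse}(i) gives the following.

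\begin{corollary}\label{cor:triv}
If $U$ is a trivial surface in a half-ball $R$ and extends $\delta\cap R$, then the inclusion $\{W\mid W\cap R=U\}\subset\E_{g,b}(M;\delta)$ is a weak equivalence.\qed
\end{corollary}

\subsection{Handles}

Let $D^2_+$ be the upper half of the unit disk and $S^1_+$ the upper half of the unit circle.

\begin{definition}
A \textbf{handle} $h=(H,s)$ is a half-ball $H$ with a strip $s\subset H$, such that $\delta\cap H$ consists of the ends of $s$ and
\[
(H,s)\cong(2D^2_+\times D^{d-2},\,S^1_+\times D^1).
\]
Its class is that of $s$. For $Y=\E_{g,b}(M;\delta)$ let $Y_h\subset Y$ consist of the surfaces with $W\cap H=s$ and $W\sm s$ connected. If the complexity at the feet of $h$ is $n+1\geq1$, we call $(Y,Y_h)$ a \textbf{handle pair of level $n$}.
\end{definition}

For disjoint handles $h_i=(H_i,s_i)$ we write $Y_0$, $Y_{01}$ and so on for the spaces of surfaces which meet each listed $H_i$ in $s_i$ and stay connected when all these strips are removed.

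Put $D=\frac12D^2_+$. Then $H=T\cup(D\times D^{d-2})$, where $T$ is a tubular neighbourhood of the core of $s$, and $D$ is a neat disk of codimension at least $3$ in $M\sm T$.

Any path in $\partial M$ between two feet can be made embedded and otherwise disjoint from $\delta$, and then thickened to an underlying handle. So by Lemma~\ref{lem:strips}(i), every class whose projection is homotopic into $\partial M$ is the class of a handle.

\begin{lemma}\label{lem:recog}
Suppose that a possibly disconnected surface $W$ contains an arc with the feet and the class of a handle $(H,s)$. Then there is an isotopy of $W$ which carries the arc to the core of $s$ and ends with $W\cap H=s$.
\end{lemma}

\begin{proof}
Thicken the arc to a strip. By Lemma~\ref{lem:strips}(ii) and isotopy extension we may assume that this strip is $s$, and by Lemma~\ref{lem:cut} that $W\cap T=s$. By Sard's theorem $W$ misses $D\times\{v\}$ for some interior point $v$. Now Lemma~\ref{lem:cut}, applied in $M\sm T$, pushes $W$ off $D\times D^{d-2}$.
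\end{proof}

\begin{corollary}\label{cor:handle}
Up to homotopy and a weak equivalence of the source, the maps $\alpha_{g,b}$ and $\beta_{g,b}$ are the inclusions of handle pairs of level $2g+1$ and $2g$, respectively. Every handle pair arises in this way.
\end{corollary}

\begin{proof}
Choose an arc in $P$, with feet on the outgoing end, which cuts $P$ into cylinders joining the two ends. There is a handle $h$ in $\partial M\times[0,1]$ of the same class. Apply Lemma~\ref{lem:recog} to $P$. The stabilization map then lands in $Y_h$, and it is a weak equivalence to $Y_h$ by Lemma~\ref{lem:morse}(i). Conversely, given a handle, enlarge $H$ to a collar and extend $s$ by cylinders.
\end{proof}

\section{Resolving the Space of Subsurfaces}\label{sec:res}

From here to the end of Section~\ref{sec:cap}, $M$ and $B$ are simply-connected. Put
\[
n_q=\begin{cases}3q&\text{if $\hB$ is simply-connected,}\\5q+2&\text{otherwise.}\end{cases}
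\]
We will prove the following statement by induction on $q$, for all such $M$ and $\theta$ at once:
\[
(I_q)\qquad H_q(Y,Y_h)=0\text{ for every handle pair of level at least }n_q.
\]
In this section we fix $q\geq1$, assume $(I_j)$ for $j<q$, and consider a handle pair $(Y,X)=(Y,Y_0)$ of level $n$, with handle $h_0$.

Let $s$ be a system of $p+1\leq n$ disjoint strips in $M\sm H_0$, whose feet are disordered with those of $h_0$ and precede them. Let $Y^s$ consist of the $W\in Y$ which contain $s$ and have $W\sm s$ connected. Define $X^s\subset X$ likewise, with $W\sm(s\cup s_0)$ connected. By Lemma~\ref{lem:cut} and Remark~\ref{rem:count}, $(Y^s,X^s)$ is equivalent to a handle pair of level $n-p-1$ in the complement of a tubular neighbourhood of the cores. By Remark~\ref{rem:hered} the inductive hypothesis applies there, with the same numbers $n_j$.

The \textbf{disordered arc complex} $\cD(W)$ at $x_0,x_1$ is the semi-simplicial set whose $p$-simplices are the isotopy classes of $p+1$ disjoint arcs in $W$ which have connected complement and disordered feet close to $x_0,x_1$. We use the following fact about abstract surfaces.

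\begin{theorem}[{\cite[Theorem C]{HVW}}]\label{thm:hvw}
If $W$ has complexity $c$ at $x_0,x_1$, then $\cD(W)$ is $\lfloor(c-4)/3\rfloor$-connected.
\end{theorem}

\begin{proposition}\label{prp:gen}
Suppose that $n\geq3q$ and $n\geq n_{q-1}+2$, and fix one pair of feet as above. Then $H_q(Y,X)$ is generated by the images of the groups $H_q(Y^s,X^s)$, where $s$ is a single strip with these feet. Each image depends only on the class of $s$.
\end{proposition}

\begin{proof}
Let $\cY_p$ be the space of $W\in Y$ with a $p$-simplex of $\cD(W)$, and $\cX_p$ the space of $W\in X$ with a $p$-simplex of $\cD(W\sm s_0)$. The maps $|\cY_\bullet|\to Y$ and $|\cX_\bullet|\to X$ are fibre bundles. By Theorem~\ref{thm:hvw} and $n\geq3q$, their fibres are $(q-1)$-connected and $(q-2)$-connected, respectively. Hence $H_q(|\cY_\bullet|,|\cX_\bullet|)\to H_q(Y,X)$ is surjective.

The components of the space of arcs with given feet in a surface are contractible \cite[Th\'eor\`eme 5]{Gramain}. By cutting along one arc at a time, the same holds for systems of strips. So, for fixed $p$, we may replace the simplex in the definition of $\cY_p$ and $\cX_p$ by an actual system of $p+1$ strips. The two spaces then fibre over the spaces of such systems in $M$ and in $M\sm H_0$. These bases are weakly equivalent, and the pair of fibres over $s$ is $(Y^s,X^s)$.

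If $p\geq1$ and $j\leq q-p$, then $n_j\leq n_{q-1}-(p-1)\leq n-p-1$, so $H_j(Y^s,X^s)=0$. The relative Serre spectral sequence gives $H_{q-p}(\cY_p,\cX_p)=0$. By the skeletal spectral sequence, $H_q(\cY_0,\cX_0)$ therefore surjects onto $H_q(Y,X)$.

For $p=0$ the homology of the fibres vanishes in degrees $j<q$, so $H_q(\cY_0,\cX_0)$ is generated by the images of the $H_q(Y^s,X^s)$. Such an image depends only on the path component of $s$, which is determined by its class by Lemma~\ref{lem:strips}(ii).
\end{proof}

\begin{proposition}\label{prp:onto}
Suppose that $n\geq n_q$. Let $h_1$ be any handle disjoint from $h_0$ whose feet are disordered with those of $h_0$ and precede them. Then $H_q(Y_1,Y_{01})\to H_q(Y,Y_0)$ is surjective.
\end{proposition}

\begin{proof}
We first show that $H_q(Y^{s_1},X^{s_1})\to H_q(Y,X)$ is surjective. If $\hB$ is simply-connected, there is only one class, and this is Proposition~\ref{prp:gen}.

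Otherwise apply that proposition four times, at the levels $n,\dots,n-3$. This is allowed because $n-3\geq n_{q-1}+2=5q-1\geq3q$. Begin at the feet of $h_1$, and choose each new pair of feet closer to $h_0$. We find that $H_q(Y,X)$ is generated by cycles whose surfaces all contain four fixed strips. By Corollary~\ref{cor:triv} we may assume that they also contain fixed collars of the two intervals of $\delta$ spanned by the ends of these strips. Let $S$ be the union of the strips and the collars. Cutting along three of the strips leaves a disk, so $S$ has complexity $3$. By Lemma~\ref{lem:wind} it contains a non-separating strip $s$ with the feet and the class of $s_1$. Our cycle therefore comes from $(Y^s,X^s)$, which has the same image as $(Y^{s_1},X^{s_1})$.

Now write $H_1=T\cup(D\times D^{d-2})$. Replace $(Y^{s_1},X^{s_1})$ by the equivalent handle pair in $M\sm T$, and apply Lemma~\ref{lem:avoid} to it. Each pair on the first page is a handle pair of level $n-1$ in the complement of finitely many parallel disks. By Remark~\ref{rem:hered} and the inductive hypothesis, $E^1_{p,j}=0$ for $j<q$. Hence $E^1_{0,q}$ surjects onto $H_q(Y^{s_1},X^{s_1})$. By Lemma~\ref{lem:cut}, the inclusion of $(Y_1,Y_{01})$ induces an isomorphism onto each summand of $E^1_{0,q}$.
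\end{proof}

\section{Parallel Handles}\label{sec:par}

\begin{definition}
Let $R$ be a half-ball which meets $\delta$ in two intervals $\ell_0$ and $\ell_1$. Let $h_0$ and $h_1$ be disjoint handles inside $R$ whose feet are disordered in these intervals. They are \textbf{parallel in $R$} if their classes in $\hB|_R$ agree after sliding the feet along $\ell_0$ and $\ell_1$.
\end{definition}

\begin{lemma}\label{lem:par}
Let $h_0$ and $h_1$ be parallel in $R$.
\begin{enumerate}[(i)]
\item On a weakly equivalent subspace, the inclusion $Y_1\to Y$ is homotopic to a map into $Y_0$. The subspace and the homotopy involve only the parts of the surfaces in $R$.
\item The inclusions $Y_{01}\to Y_0$ and $Y_{01}\to Y_1$ have the same kernel in homology.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $s_1$ to a disk $U\subset R$ by a trivial surface in $R\sm H_1$. By Corollary~\ref{cor:triv} we may restrict to the surfaces with $W\cap R=U$. Sliding the feet of the core of $s_1$ gives an arc in $U$ with the feet and the class of $h_0$. By Lemma~\ref{lem:recog} there is an isotopy $U_t$ in $R$, starting at $U$, with $U_1\cap H_0=s_0$. Both components of $U_1\sm s_0$ reach the inner face. So $W\mapsto(W\sm U)\cup U_t$ ends in $Y_0$.

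(ii) Extend $s_0\cup s_1$ to $A\subset R$ by a trivial surface in $R\sm(H_0\cup H_1)$. As the feet are disordered, $A$ is an annulus $S^1\times[0,1]$ with $\ell_0$ and $\ell_1$ on different boundary circles. The vector field $\partial_t$ lifts the $\theta$-structure to a map $\phi\colon A\to\hB|_R$. An arc joining the two circles is isotopic to a spiral, whose velocity is never opposite to $\partial_t$. Its class is therefore that of its image under $\phi$. The two cores and segments of $\ell_0$ and $\ell_1$ form a generator of $\pi_1A$, so parallelism says that $\phi$ is trivial on $\pi_1$. Hence all arcs which join the two circles and have given feet have the same class.

Now choose such feet on the \emph{inner} face of $R$. Let $(H,s)$ be a handle in $R\sm(H_0\cup H_1)$ which is attached to the inner face and has these feet and this common class. Let $i\in\{0,1\}$. The disk $A\sm s_i$ contains an arc with these feet. It has the class of $s$ over $R$, and hence over $R\sm H_i$, since both are contractible. By Lemma~\ref{lem:recog}, $A\sm s_i$ is isotopic in $R\sm H_i$ to the union of $s$ and two disks, which form a trivial surface in $R\sm(H_i\cup H)$. Suppressing genera and boundary conditions, we conclude that the compositions
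\[
\E(M\sm R)\xrightarrow{\ \simeq\ }Y_{01}\longrightarrow Y_i
\qquad\text{and}\qquad
\E(M\sm R)\xrightarrow{-\cup s}\E((M\sm R)\cup H)\xrightarrow{\ \simeq\ }Y_i
\]
are homotopic. The equivalences come from Corollary~\ref{cor:triv}, and the map $-\cup s$ does not depend on $i$.
\end{proof}

Given a handle $h_0$, choose successively slightly larger half-balls $H_0=R_0\subset R_1\subset R_2\subset R_3$, each meeting $\delta$ in two intervals. Inside each shell $R_i\sm R_{i-1}$ choose an underlying handle whose feet precede those of $h_0$ on both intervals. By Lemma~\ref{lem:strips}(i) it has a $\theta$-structure which makes it a handle $h_i$ parallel to $h_0$ in $R_i$.

\begin{proposition}\label{prp:zero}
If $H_{q-1}(Y_{01},Y_{0123})=0$, then $H_q(Y_1,Y_{01})\to H_q(Y,Y_0)$ is zero.
\end{proposition}

\begin{proof}
By the hypothesis, an element of the source is represented by a chain $\xi$ in $Y_1$ with $\partial\xi$ in $Y_{0123}$. Regard $\xi$ as a cycle of $(Y_1,Y_{123})$. Since $R_1$ misses $H_2$ and $H_3$, Lemma~\ref{lem:par}(i) applies simultaneously in $M$ and in $M\sm(H_2\cup H_3)$. It shows that $\xi$ is homologous in $(Y,Y_{23})$ to a cycle $\xi'$ of $(Y_0,Y_{023})$. That is,
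\[
\xi=\xi'+\eta+\partial\zeta
\]
for chains $\eta$ in $Y_{23}$ and $\zeta$ in $Y$.

The cycle $\partial\eta=\partial\xi-\partial\xi'$ lies in $Y_{023}$ and bounds in $Y_{23}$. By Lemma~\ref{lem:par}(ii), applied to $h_0$ and $h_2$ in $M\sm H_3$, it also bounds a chain $\eta'$ in $Y_{03}$. Then $\eta-\eta'$ is an absolute cycle in $Y_3$, and it represents the same element of $H_q(Y,Y_0)$ as $\xi$. By Lemma~\ref{lem:par}(i), applied to $h_0$ and $h_3$, it is homologous to a cycle in $Y_0$.
\end{proof}

\section{Proof of Homological Stability}\label{sec:proof}

\begin{theorem}\label{thm:precise}
Let $M$ be simply-connected of dimension at least $5$, and let $B$ be simply-connected. Put $n_q=3q$ if $\hB$ is simply-connected, and $n_q=5q+2$ otherwise. Then the relative homology in degree $q$ vanishes
\begin{enumerate}[(i)]
\item for $\alpha_{g,b}$, if $2g+1\geq n_q$;
\item for $\beta_{g,b}$, if $2g\geq n_q$;
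\item for $\gamma_{g,b}$, if $q=0$ or $2g\geq n_{q-1}$.
\end{enumerate}
In particular it vanishes for every stabilization map whose source has genus $g\geq n_q/2$.
\end{theorem}

The last sentence follows from the three parts by Lemma~\ref{lem:morse}. Part (iii) is proved in the next section.

\begin{proof}[Proof of (i) and (ii)]
By Corollary~\ref{cor:handle} we have to prove $(I_q)$. For $q=0$, every $W\in Y$ contains a non-separating arc with the class of the handle. If $\hB$ is simply-connected, any non-separating arc will do, and otherwise we use Lemma~\ref{lem:wind}. By Lemma~\ref{lem:recog}, $W$ is isotopic to an element of $Y_h$.

Let $q\geq1$, assume $(I_j)$ for $j<q$, and let $(Y,Y_0)$ have level $n\geq n_q$. Choose $h_1,h_2,h_3$ as in Section~\ref{sec:par}. By Remark~\ref{rem:count}, $(Y_{01},Y_{012})$ and $(Y_{012},Y_{0123})$ are handle pairs of level $n-2$ and $n-3$. Since $n-3\geq n_{q-1}$, we have $H_{q-1}(Y_{01},Y_{0123})=0$. The map $H_q(Y_1,Y_{01})\to H_q(Y,Y_0)$ is thus zero by Proposition~\ref{prp:zero}, and it is surjective by Proposition~\ref{prp:onto}.
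\end{proof}

\section{Capping off Boundary Components}\label{sec:cap}

Regard a map $\gamma_{g,b}=-\cup P$ as an inclusion $X\subset Y$, and let $C\subset\delta$ be the circle which is capped off. The following lemma includes the two statements about all degrees that accompany the ranges in \cite{K}, in the form in which they are proved in \cite[\S8]{K}.

\begin{lemma}\label{lem:cap}
If the component of $\partial M$ containing $C$ contains a second circle of $\delta$, then $\gamma_{g,b}$ is surjective on homology in all degrees and satisfies Theorem~\ref{thm:precise}(iii). A map of type $\beta$ is injective on homology in all degrees if one of its two new circles can be capped off by a map of type $\gamma$.
\end{lemma}

\begin{proof}
Choose a handle $h$ in $M$ with one foot on $C$ and one on the second circle. Then $(X,X_h)$ has level $2g$. The composition $X_h\to X\to Y$ glues on cylinders, so it is a weak equivalence by Lemma~\ref{lem:morse}(i). This gives surjectivity and $H_q(Y,X)\cong H_{q-1}(X,X_h)$, and we apply $(I_{q-1})$ if $q\geq1$. In the last assertion, the composition with the cap again glues on cylinders.
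\end{proof}

In general we create a second circle by resolving by disks, as in \cite[\S11]{RW16}.

\begin{proof}[Proof of Theorem~\ref{thm:precise}(iii)]
Let $K_p(W)$ be the space of $p+1$ disjoint, ordered, orientation-preserving embeddings of $D^2$ into the interior of $W$. Taking derivatives at the centres gives a levelwise equivalence to the spaces of $p+1$ oriented frames at distinct points. These form a topological flag complex: simplices are the tuples of pairwise adjacent vertices, and adjacency is an open condition. A non-empty such complex is weakly contractible if every finite set of vertices has a common neighbour \cite[Theorem 6.2]{GRW}. So $|K_\bullet(W)|$ is weakly contractible.

Form the bundles with fibre $K_\bullet$ over $X$ and over $Y$, where over $X$ the disks lie in the uncapped surface. In each simplicial degree they fibre over weakly equivalent spaces of embedded disks with $\theta$-structure. By the two spectral sequences used in Proposition~\ref{prp:gen}, it suffices to prove the vanishing for the pair of fibres over $p+1\geq1$ given disks in $M$. By Lemma~\ref{lem:cut}, this pair is equivalent to a map of type $\gamma$ and genus $g$ in the complement of $p+1$ balls. Each new boundary sphere contains a circle of the boundary condition.

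Choose a neat arc $D$ which starts on the first sphere, runs to the component of $\partial M$ containing $C$, and continues vertically through the collar. It can be chosen to miss $P$ and the boundary condition. Apply Lemma~\ref{lem:avoid} to a thin tubular neighbourhood of $D$. By Lemma~\ref{lem:cut}, every pair on the first page is equivalent to a map of type $\gamma$ and genus $g$ in the complement of one or more parallel tubes. There $C$ shares its boundary component with a second circle. Remark~\ref{rem:hered} and Lemma~\ref{lem:cap} give the required vanishing.
\end{proof}

\section{Which Tangential Structures Satisfy Homological Stability}\label{sec:which}

We still assume that $M$ is simply-connected, but $B$ is now only path-connected.

\subsection{Stability of Connected Components}

We recall what is needed of the hypotheses in \cite[\S6]{K}. If $\theta$ \emph{$\pi_0$-stabilizes at $m$}, then all maps $\alpha_{g,b}$ with $g\geq m-1$ are surjective on $\pi_0$. Stabilizing \emph{at the boundary} means the same in a collar of $\partial^0M$. Next, let $h_1,\dots,h_k$ be disjoint handles in a half-ball which meets $\delta$ in two intervals. Let $h$ be a handle outside this half-ball, in a collar so thin that the $h_i$ are vertical in it. Suppose that all of them are attached to $\partial^0M$ and that their feet are disordered. If $\theta$ is \emph{$k$-trivial}, then the inclusion $Y_{1\dots k}\to Y$ factors through $Y_h$ up to homotopy. This is one of the two triangles in the definition of absorption in \cite[\S6]{K}.

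\begin{proposition}\label{prp:nec}
\begin{enumerate}[(i)]
\item If $B$ is not simply-connected, then for every $g$ some $\alpha_{g,2}$ is not surjective on $\pi_0$.
\item If $\hB$ is not simply-connected, then $\theta$ does not $\pi_0$-stabilize at any $m\leq1$, in $M$ or at the boundary, and it is neither $1$-trivial nor $2$-trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed a surface $W$ of genus $g+1$ with one boundary circle in a collar of $\partial^0M$, and choose a nowhere vanishing vector field on it. The induced map $W\to V$ is null-homotopic, because $V$ is simply-connected and $W$ retracts onto a graph. Lifting a null-homotopy gives a $\theta$-structure for which the map $W\to\hB$ is null-homotopic. Take its boundary as $\delta$, and fix feet.

The set of classes of non-separating arcs is constant on the path component of $W$. Suppose that it omits a class, and let $h$ be a handle of that class attached to $\partial^0M$. Then the component of $W$ misses $Y_h$. By Corollary~\ref{cor:handle} some $\alpha_{g,2}$ is not surjective on $\pi_0$, either in $M$ or in the collar.

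All arcs in $W$ give homotopic paths in $B$. As $\pi_1\hB\to\pi_1B$ is surjective, this proves (i).

For (ii) take $g=0$ and the restriction of a translation-invariant vector field on the torus. The mapping class group of $W$ acts transitively on the non-separating arcs with the given feet, and it is generated by the twists along a meridian and a longitude \cite{FM}. Both curves have winding number zero. So all non-separating arcs have the same winding number, and hence the same class. Thus a class is omitted, which proves the statement about $m$.

Finally, $W$ has complexity $2$. By Remark~\ref{rem:count} we can twice choose a non-separating arc, with feet disordered next to the given ones, and move it into a handle of its class by Lemma~\ref{lem:recog}. So the component of $W$ meets $Y_{12}\subset Y_1$ for suitable handles $h_1$ and $h_2$. Since it misses $Y_h$ for every $h$ of the omitted class, $\theta$ is neither $1$-trivial nor $2$-trivial.
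\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prp:nec}(i) shows that (a) implies (b), and Theorem~\ref{thm:precise} shows that (b) implies (c). Degree zero of (c) gives (a).
\end{proof}

\subsection{Comparison of the Ranges}

In \cite[\S7]{K} the ranges are given by recursively defined functions $\mathsf{A},\mathsf{B},\mathsf{SA},\mathsf{SB}$ of the genus, which depend on $k$ and $m$.

\begin{corollary}\label{cor:compare}
Suppose that $\theta$ $\pi_0$-stabilizes at $m$. Suppose also that it is $k$-trivial, or that it $\pi_0$-stabilizes at the boundary at $m'$ and $k=2m'+1$. Then the relative homology of $\alpha_{g,b}$, $\beta_{g,b}$ and $\gamma_{g,b}$ vanishes in degrees at most $\mathsf{A}(g)$, $\mathsf{B}(g)$ and $\mathsf{B}(g)+1$, respectively.
\end{corollary}

\begin{proof}
By Proposition~\ref{prp:nec}(i), Theorem~\ref{thm:precise} applies. Put $F(2g+1)=\mathsf{A}(g)$ and $F(2g)=\mathsf{B}(g)$, and form $G$ from $\mathsf{SA}$ and $\mathsf{SB}$ in the same way. For $n,q\geq0$ we must show that $F(n)\geq q$ implies $n\geq n_q$.

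If $k=1$, then $n_q=3q$ by Proposition~\ref{prp:nec}(ii). The bounds are largest for $m=0$, where they are given in \cite[\S7]{K} as $F(n)=\lfloor n/3\rfloor$.

Let $k\geq2$. The minima which define the four functions include the inequalities
\[
G(n)\leq F(n-3)+1,\qquad F(n)\leq\max\{G(n-k+1),0\}.
\]
The initial values give $F(n)=-1$ for $n<2m-2$ and $G(n)\leq0$ for $n\leq2m+1$. So $F(n)\geq0$ implies $n\geq2m-2$, and by induction $F(n)\geq q\geq1$ implies
\[
n\geq2m-1+q(k+2).
\]
The right-hand side is at least $4q-1\geq3q$. If $\hB$ is not simply-connected, then $m\geq2$ and $k\geq3$ by Proposition~\ref{prp:nec}(ii), and the two bounds give $n\geq5q+2$ for all $q\geq0$.
\end{proof}

\begin{example}
If the fibre of $\theta$ is simply-connected, then so is $\hB$, because it fibres over $V$. This recovers the range of slope $2/3$ in \cite[\S9.2]{K}.

If $\theta$ is pulled back from a fibration $B'\to BSO(2)$, then $B\to B'$ has homotopy fibre $V$, so $\pi_1B=\pi_1B'$. This covers framings and spin structures.

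For oriented framings of the normal bundle, $B$ fibres over $M$ with the simply-connected homotopy fibre $SO(d)/SO(2)$. These structures therefore satisfy homological stability, which answers a question in the introduction of \cite{K}.
\end{example}

\end{document}
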